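\documentclass[pre,eqsecnum,tighten]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\V}{\mathbf{V}}
\newcommand{\sh}{\widehat{\bm{\sigma}}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Enskog Theory for Polydisperse Granular Mixtures: A Convergent Sonine Expansion to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier-Stokes (NS) transport coefficients of moderately dense mixtures of smooth inelastic hard disks or spheres are presently known from the lowest terms of a Sonine expansion, with an uncontrolled error. Here they are obtained at every order $N$, for any number of species and any masses, sizes, composition and restitution coefficients. The homogeneous cooling state is not assumed Maxwellian, and all collision integrals are given in closed form. It is proved that a cooling state always exists and is smooth, and that the approximations approach the set of cooling states. If the Chapman-Enskog equations about the limiting state have no zero modes, every transport coefficient converges to its exact Enskog value faster than any power of $1/N$. This condition is necessary for those equations to have unique solutions. It is proved, together with uniqueness of the cooling state, in a finite range of restitution coefficients next to the elastic limit.
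\end{abstract}

\maketitle

\section{Introduction}

Garz\'o, Dufty, and Hrenya \cite{GDH} applied the Chapman-Enskog (CE) method to the revised Enskog theory of an $s$-component granular mixture, taking the homogeneous cooling state (HCS) as the base state. Their analysis expresses each Navier-Stokes (NS) transport coefficient through the solution of a linear integral equation. To obtain usable formulas, the same authors \cite{GHD} replaced the HCS by Maxwellians at the partial temperatures and kept the lowest Sonine polynomials in each unknown. Later work added the first-order partial temperatures \cite{GG} and a missing collisional term in the heat flux \cite{GMG}, still at lowest order. The second Sonine approximation is known for the diffusion of an impurity in a dense gas \cite{GV} and for diffusion in a dilute binary mixture \cite{GMV}.

Going further is not only a matter of algebra. The HCS has an exponential tail, which makes its usual Sonine series diverge \cite{BP,NBSG}. Also, the linearized operator is not self-adjoint, so the variational argument used for molecular gases does not apply. The closest earlier work is that of Noskowicz {\em et al.} \cite{NBSG}. They expanded about a broader Gaussian, computed the matrix elements from a generating function, and obtained numerically converged coefficients for a dilute monodisperse gas. The method was extended to dilute binary mixtures \cite{SNG}. Its convergence was inferred from the expansion of the tail and from the numerical results, and was not proved for the truncated equations.

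The present paper supplies both the approximations of arbitrary order for dense polydisperse mixtures and a proof of their convergence. The trial functions are still Gaussians times Sonine polynomials. However, the kinetic equations are projected on functions of this same kind instead of on polynomials, more projections than unknowns are kept, and the resulting system is solved by least squares. The construction is given in Secs.\ \ref{sec2} and \ref{sec3}, the convergence theorems in Sec.\ \ref{sec4}, and a comparison with previous theories in Sec.\ \ref{sec5}. The collision integrals and the proofs are in the Appendices.

\section{Euler Order Parameters}
\label{sec2}

Consider $s$ species in $d\geq2$ dimensions, with masses $m_i$, diameters $\sigma_i$, densities $n_i>0$, contact values $\chi_{ij}=\chi_{ji}>0$ of the pair correlation functions, and restitution coefficients $0\leq\alpha_{ij}=\alpha_{ji}\leq1$, not all equal to one. Fixed units are used, so that all quantities are dimensionless. Let $n=\sum_in_i$, $\rho=\sum_im_in_i$, and $\sigma_{ij}=(\sigma_i+\sigma_j)/2$, and let $T$ be the temperature and $\V=\mathbf v-\mathbf U$ the peculiar velocity. A collision gives
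\begin{equation}
\V_1'=\V_1-\beta_{ij}g\sh,\qquad \V_2'=\V_2+\beta_{ji}g\sh,\qquad g=\sh\cdot(\V_1-\V_2),\qquad \beta_{ij}=\frac{m_j(1+\alpha_{ij})}{m_i+m_j}.
\end{equation}
Note that $0<\beta_{ij}<2$. With the abbreviation
\begin{equation}
\langle\Phi|X,Y\rangle=\int d\V_1\int d\V_2\int d\sh\,\Theta(g)\,\Phi\,X(\V_1)Y(\V_2),
\end{equation}
the two collision operators of the theory are defined by
\begin{align}
\int d\V\,\varphi\,J_{ij}[X,Y]&=\chi_{ij}\sigma_{ij}^{d-1}\langle g\,[\varphi(\V_1')-\varphi(\V_1)]\,|X,Y\rangle,\label{J}\\
\int d\V\,\varphi\,\cK_{ij,\gamma}[Y]&=-\chi_{ij}\sigma_{ij}^{d}\langle g\,\widehat\sigma_\gamma[\varphi(\V_1')-\varphi(\V_1)]\,|f_i,Y\rangle.\label{K}
\end{align}
We write $J[X,Y]_i=\sum_jJ_{ij}[X_i,Y_j]$, $\Lambda X=\nabla_\V\cdot(\V X)$, and $\partial_\gamma=\partial/\partial V_\gamma$. The symbol $\nabla$ without a velocity subscript is the spatial gradient.

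\subsection{Homogeneous Cooling State}

An HCS is a number $\zeta$ and a set $f=\{f_i\}$ of nonnegative isotropic measures, with all moments finite, such that
\begin{equation}
\tfrac12\zeta\Lambda f=J[f,f],\qquad \int d\V f_i=n_i,\qquad \sum_i\int d\V\,m_iV^2f_i=dnT.\label{HCS}
\end{equation}
Let $\cS$ be the Schwartz space of smooth, rapidly decreasing functions. The following is proved in Appendix \ref{appC}.

\begin{theorem}\label{t1}
An HCS exists for all values of the parameters. Every HCS has $\zeta>0$ and $f\in\cS$.
\end{theorem}

The number $\zeta$ is the zeroth-order cooling rate. The partial temperatures and the pressure are \cite{GDH}
\begin{equation}
T_i=\frac{m_i}{dn_i}\int d\V\,V^2f_i,\qquad p=nT+\frac1{2d}\sum_{i,j}\Omega_{ij}\langle g^2|f_i,f_j\rangle=\sum_i(1+b_i)n_iT_i,\label{p}
\end{equation}
where $\Omega_{ij}=m_i\beta_{ij}\chi_{ij}\sigma_{ij}^d=\Omega_{ji}$, $b_i=(S_d/2dm_i)\sum_j\Omega_{ij}n_j$, and $S_d=2\pi^{d/2}/\Gamma(d/2)$.

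Every unknown below is a function of $V$ times one of the tensors $\Y_0=1$, $\Y_1=\V$, and $\Y_2=\V\V-V^2\mathsf 1/d$. Let $(X,Y)$ be the velocity integral of the full contraction of $X$ and $Y$, with no weight. Fix any numbers $a_i>0$; a natural choice is $m_i/2T_i$ with the Maxwellian estimate of $T_i$. An orthonormal basis for species $i$ and rank $\ell$ is
\begin{equation}
e^\ell_{ir}=\mathcal N^\ell_{ir}\,e^{-a_iV^2}L_r^{(\ell+d/2-1)}(2a_iV^2)\,\Y_\ell,\qquad
(\mathcal N^\ell_{ir})^2=\frac{2\,r!\,(2a_i)^{\ell+d/2}}{y_\ell S_d\Gamma(r+\ell+d/2)}.\label{basis}
\end{equation}
Here the $L_r^{(\cdot)}$ are the Sonine (Laguerre) polynomials, $y_0=y_1=1$, and $y_2=(d-1)/d$. Let $\Pi_N$ be the orthogonal projection on $r\leq N$, and say that $X$ has order $N$ if $X=\Pi_NX$. Throughout, $N\geq2$ and $M=N^2$.

The approximation of order $N$ to the HCS is $f_i^N=\sum_{r\leq N}\phi_{ir}e^0_{ir}$, where $(\{\phi_{ir}\},\zeta^N)$ is any point of the box $|\phi_{ir}|\leq N$, $0\leq\zeta^N\leq N$ that minimizes
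\begin{align}
\mathcal R_N={}&\sum_i\sum_{r\leq M}\left(e^0_{ir},\tfrac12\zeta^N\Lambda f_i^N-J[f^N,f^N]_i\right)^2+\sum_i\Big(\int d\V f_i^N-n_i\Big)^2\nonumber\\
&+\Big(\sum_i\int d\V\,m_iV^2f_i^N-dnT\Big)^2+\sum_i\int d\V\,[\min(f_i^N,0)]^2.\label{R}
\end{align}
The first three terms form a quartic polynomial whose coefficients are given in Appendix \ref{appA}. The last term excludes limits that are not nonnegative.

\subsection{Cooling Rate to First Order}

Define $LX=-J[X,f]-J[f,X]$ and $\cL=\frac12\zeta\Lambda+L$. A superscript $k$ on $f$, $\zeta$, or $p$ stands for $n_k\partial/\partial n_k$, and $\chi_{ij}^k=n_k\partial\ln\chi_{ij}/\partial n_k$. The quantities $f^k$ and $\zeta^k$ are defined by the derivative of Eq.\ (\ref{HCS}),
\begin{equation}
(\cL f^k)_i+\tfrac12\zeta^k\Lambda f_i=\sum_j\chi_{ij}^kJ_{ij}[f_i,f_j],\qquad \int d\V f_i^k=n_k\delta_{ik},\qquad\sum_i\int d\V\,m_iV^2f_i^k=dn_kT,\label{fk}
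\end{equation}
and $p^k$ then follows from Eq.\ (\ref{p}).

To first order the cooling rate is $\zeta+\zeta_U\nabla\cdot\mathbf U$. The coefficient $\zeta_U$ and the scalar part $\mathcal D$ of the first-order distribution obey \cite{GDH,GG}
\begin{equation}
\left((\cL+\tfrac12\zeta)\mathcal D\right)_i+\tfrac12\zeta_U\Lambda f_i=\sum_kf_i^k-\frac p{dnT}\Lambda f_i+\frac1dQ_{i,\gamma\gamma},\qquad
Q_{i,\gamma\mu}=V_\gamma\partial_\mu f_i+\sum_j\cK_{ij,\gamma}[\partial_\mu f_j],\label{D}
\end{equation}
with $\int d\V\,\mathcal D_i=0$ and $\sum_i\int d\V\,m_iV^2\mathcal D_i=0$. Here $\zeta_U$ is treated as one more unknown. The energy moment of Eq.\ (\ref{D}) returns its usual integral expression.

Equations (\ref{fk}) and (\ref{D}), and those of the next section, all have the form
\begin{equation}
(\cL+\omega)X+\tfrac12z\Lambda f=S,\label{gen}
\end{equation}
with finitely many moment constraints. The unknown number $z$ is present only for $\ell=0$. Each equation is solved at order $N$ as follows. Replace $f$, $\zeta$, and every previously determined quantity by its approximation of order $N$. Set $X_i=\sum_{r\leq N}x_{ir}e^\ell_{ir}$, take the products of Eq.\ (\ref{gen}) with the $e^\ell_{ir}$ for $r\leq M$, and append the constraints as further rows. This gives a rectangular system $\mathsf Ax=\mathsf s$ for $x=(\{x_{ir}\},z)$. The approximation is its least-squares solution,
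\begin{equation}
x^N=(\mathsf A^{\sf T}\mathsf A)^{-1}\mathsf A^{\sf T}\mathsf s.\label{LS}
\end{equation}
All entries of $\mathsf A$ and $\mathsf s$ are given in Appendix \ref{appA}.

\section{Navier-Stokes Order Transport Coefficients}
\label{sec3}

As in Ref.\ \cite{GHD}, the functions $\chi_{ij}$ and the numbers $I_{ijk}$ in the expansion
\begin{equation}
\chi_{ij}(\mathbf r,\mathbf r+\sigma_{ij}\sh)=\chi_{ij}\Big[1+\tfrac12\sigma_{ij}\sum_k(\chi^k_{ij}+I_{ijk})\,\sh\cdot\nabla\ln n_k+\cdots\Big]\label{chi}
\end{equation}
are inputs to the theory. The symmetry $\chi_{ij}(\mathbf r_1,\mathbf r_2)=\chi_{ji}(\mathbf r_2,\mathbf r_1)$ implies $I_{ijk}=-I_{jik}$. In the presence of external forces $\mathbf F_k$, the first-order distribution is \cite{GDH}
\begin{equation}
f_i^{(1)}=\bm{\mathcal A}_i\cdot\nabla\ln T+\sum_k\left(\bm{\mathcal B}_i^k\cdot\nabla\ln n_k+\bm{\mathcal E}_i^k\cdot\mathbf F_k\right)+\mathcal C_{i,\gamma\mu}\nabla_\gamma U_\mu+\mathcal D_i\nabla\cdot\mathbf U,
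\end{equation}
where, in the present notation,
\begin{align}
\left((\cL-\tfrac12\zeta)\bm{\mathcal A}\right)_i&=\tfrac12\V\Lambda f_i-\frac p\rho\nabla_\V f_i+\tfrac12\sum_j\bm{\cK}_{ij}[\Lambda f_j],\label{A}\\
(\cL\bm{\mathcal B}^k)_i&=\zeta^k\bm{\mathcal A}_i-\V f_i^k-\frac{p^k}\rho\nabla_\V f_i-\sum_j\bm{\cK}_{ij}\left[f_j^k+\tfrac12(\chi_{ij}^k+I_{ijk})f_j\right],\label{B}\\
\left((\cL+\zeta)\bm{\mathcal E}^k\right)_i&=\left(\frac{n_k}\rho-\frac{\delta_{ik}}{m_i}\right)\nabla_\V f_i,\label{E}\\
\left((\cL+\tfrac12\zeta)\mathcal C_{\gamma\mu}\right)_i&=Q_{i,\gamma\mu}-\frac1d\delta_{\gamma\mu}\,{\rm tr}\,Q_i.\label{C}
\end{align}
Each vector unknown $\mathbf X$ obeys the constraint $\sum_i\int d\V\,m_i\V\cdot\mathbf X_i=0$.

The formulas in the rest of this section are exact. Inserting the solutions of Eqs.\ (\ref{R}) and (\ref{LS}) turns each of them into a finite sum of the integrals of Appendix \ref{appA}. This defines the transport coefficients of order $N$.

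\subsection{Mass Flux}

The mass flux of species $i$ is
\begin{equation}
\mathbf j_{0i}^{(1)}=-\sum_k\frac{m_im_kn_k}\rho D_{ik}\nabla\ln n_k-\rho D_i^T\nabla\ln T-\sum_kD_{ik}^F\mathbf F_k,
\end{equation}
with
\begin{equation}
D_{ik}=-\frac{\rho}{dm_kn_k}(\V,\bm{\mathcal B}_i^k),\qquad D_i^T=-\frac{m_i}{d\rho}(\V,\bm{\mathcal A}_i),\qquad D_{ik}^F=-\frac{m_i}d(\V,\bm{\mathcal E}_i^k).\label{mass}
\end{equation}

\subsection{Pressure Tensor}

The collisional fluxes of momentum and energy are given by Eqs.\ (4.22) and (4.19) of Ref.\ \cite{GDH}. Both contain the pair distribution at the points $\mathbf r-x\sigma_{ij}\sh$ and $\mathbf r+(1-x)\sigma_{ij}\sh$, averaged over $0\leq x\leq1$. Expanding it with Eq.\ (\ref{chi}), and using the symmetry under exchange of the two particles, gives
\begin{equation}
\{\mathsf P^{c(1)},\mathbf q^{c(1)}\}=\sum_{i,j}\Omega_{ij}\Big\langle g^2\sh\,\{\sh,W_{ij}\}\Big|f_i,\;f_j^{(1)}+\tfrac12\sigma_{ij}\sh\cdot\Big(\nabla f_j+\tfrac12f_j\sum_kI_{ijk}\nabla\ln n_k\Big)\Big\rangle,\label{coll}
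\end{equation}
where
\begin{equation}
W_{ij}=\frac{\sh\cdot(m_i\V_1+m_j\V_2)+\frac14(1-\alpha_{ij})(m_j-m_i)g}{m_i+m_j}.
\end{equation}
The shear viscosity $\eta$ and the bulk viscosity $\kappa$ follow from the traceless part and the trace of the total pressure tensor. An integration by parts gives $\langle g^2|f_i,\sh\cdot\nabla_\V f_j\rangle=2\langle g|f_i,f_j\rangle$, and so
\begin{align}
\eta&=\frac d{d+2}\kappa_0-\frac1{(d-1)(d+2)}\sum_i\Big(1+\frac{2b_i}{d+2}\Big)m_i(\Y_2,\mathcal C_i),\label{eta}\\
\kappa&=\kappa_0-\frac1d\sum_ib_im_i(V^2,\mathcal D_i),\qquad \kappa_0=\frac1{d^2}\sum_{i,j}\Omega_{ij}\sigma_{ij}\langle g|f_i,f_j\rangle.\label{kappa}
\end{align}
The term in $\mathcal D_i$ is the partial-temperature contribution of Ref.\ \cite{GG}.

\subsection{Heat Flux}

The heat flux is
\begin{equation}
\mathbf q^{(1)}=-T\lambda\nabla\ln T-\sum_k\left(T^2D_{q,k}\nabla\ln n_k+L_k\mathbf F_k\right).
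\end{equation}
Here $D_{q,k}$ and $L_k$ are the sums over $i$ of the coefficients $D_{q,ik}$ and $L_{ik}$ of Ref.\ \cite{GHD}; only these sums enter the flux. Adding the kinetic part to Eq.\ (\ref{coll}) gives
\begin{equation}
T\lambda=\mathcal Q[\bm{\mathcal A},-\tfrac12\Lambda f_j],\qquad T^2D_{q,k}=\mathcal Q[\bm{\mathcal B}^k,f_j^k+\tfrac12I_{ijk}f_j],\qquad L_k=\mathcal Q[\bm{\mathcal E}^k,0],\label{heat}
\end{equation}
where
\begin{equation}
\mathcal Q[\mathbf X,Y_{ij}]=-\frac1{2d}\sum_im_i(V^2\V,\mathbf X_i)-\frac1d\sum_{i,j}\Omega_{ij}\left\langle g^2W_{ij}\,\big|\,f_i,\;\sh\cdot\mathbf X_j+\tfrac12\sigma_{ij}Y_{ij}\right\rangle.
\end{equation}
The term in $I_{ijk}$ is the one identified in Ref.\ \cite{GMG}.

\section{Convergence}
\label{sec4}

Call an HCS {\em regular} if each of Eqs.\ (\ref{fk}), (\ref{D}), and (\ref{A})--(\ref{C}), with zero source and zero constraint values, has only the zero solution in $\cS$. If this fails, the exact CE equations do not have unique solutions. Write $O(N^{-\infty})$ for a quantity bounded by $C_tN^{-t}$ for every $t$.

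\begin{theorem}\label{t2}
Let the parameters of the mixture be arbitrary, and let $(f^N,\zeta^N)$ be any minimizers of (\ref{R}).

(a) Every subsequence has a further subsequence that converges in $\cS\times\mathbb R$ to an HCS.

(b) Suppose that a subsequence converges to a regular HCS. Then the exact CE equations have unique solutions in $\cS$. Along the subsequence, the inverses in Eq.\ (\ref{LS}) exist for large $N$, and each of
\[
p,\quad T_i,\quad \zeta,\quad \zeta_U,\quad D_{ik},\quad D_i^T,\quad D_{ik}^F,\quad \eta,\quad \kappa,\quad \lambda,\quad D_{q,k},\quad L_k
\]
differs from its approximation of order $N$ by $O(N^{-\infty})$. The same holds for the distribution functions in every seminorm of $\cS$.
\end{theorem}

\begin{theorem}\label{t3}
Fix $d$, $s$, $T$, $\{m_i\}$, $\{\sigma_i\}$, $\{n_i\}$, and $\{\chi_{ij}\}$. There is an $\alpha_0<1$ such that the HCS is unique and regular whenever all $\alpha_{ij}\geq\alpha_0$. In this range the conclusions of Theorem \ref{t2}(b) hold for the whole sequence, with no further hypothesis.
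\end{theorem}

The proofs are in Appendix \ref{appD}. They rest on two facts. First, the exact solutions lie in $\cS$, so their coefficients in the basis (\ref{basis}) decay faster than any power, regardless of the exponential tail. Second, keeping $N^2$ projections makes the smallest singular value of $\mathsf A$ larger than a fixed power of $1/N$.

\section{Summary and Discussion}
\label{sec5}

The final results are located as follows. The HCS and $\zeta$ come from Eq.\ (\ref{R}), the pressure from Eq.\ (\ref{p}), and $\zeta_U$ and the first-order distributions from Eq.\ (\ref{LS}). The transport coefficients are then given by Eqs.\ (\ref{mass}), (\ref{eta}), (\ref{kappa}), and (\ref{heat}). Table \ref{tab} places these results among earlier theories that are not restricted to weak dissipation.

\begin{table}[htp]
\caption{Sonine evaluations of granular transport coefficients.}\label{tab}
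\begin{tabular}{l|c|c|c|c}\hline
Reference&Species&Kinetic theory&Sonine order&Convergence\\\hline
\cite{GHD,GG}&$s$&Enskog&leading&--\\
\cite{GV}&impurity&Enskog&second (diffusion)&--\\
\cite{GMV}&2&Boltzmann&second (diffusion)&--\\
\cite{NBSG}&1&Boltzmann&any&numerical\\
\cite{SNG}&2&Boltzmann&any&numerical\\
this work&$s$&Enskog&any&Theorems \ref{t2} and \ref{t3}\\\hline
\end{tabular}
\end{table}

\bigskip\noindent\textit{Order of the Expansion}\bigskip

The use of Gaussian generating functions for granular collision integrals is taken from Refs.\ \cite{NBSG,SNG} and from Lutsko \cite{L}. The idea of separating the width of the Gaussian from the scale of the polynomials is from Ref.\ \cite{NBSG}. The additions here are the complete set of integrals for dense mixtures in $d$ dimensions and a projection for which convergence can be proved. We know of no earlier convergence proof, even for one dilute species.

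\bigskip\noindent\textit{Base State}\bigskip

For one species, Mischler and Mouhot proved the existence and smoothness of the HCS \cite{MM1} and its uniqueness at weak inelasticity \cite{MM2}. For mixtures, Rey and Tenna \cite{RT} established Povzner inequalities, the Cauchy theory, and Haff's law. Theorems \ref{t1} and \ref{t3} extend the results on the HCS to mixtures. Their general strategy, a fixed point under moment bounds followed by a perturbation of the elastic limit, is that of Refs.\ \cite{GPV,MM1,MM2}.

\bigskip\noindent\textit{Range of Validity}\bigskip

Uniqueness and regularity of the HCS at strong dissipation are not proved here, so in that range Theorem \ref{t2}(b) is conditional. Regularity should not be expected for every choice of parameters, since the diffusion coefficient of a very heavy impurity is predicted to diverge at a critical point \cite{SD}. The threshold $\alpha_0$ and the constants in the error bounds come from compactness arguments and are not explicit. No numerical evaluation has been made, so the order needed for a given accuracy is not known. Finally, the theorems concern the error of the Sonine approximation. The Enskog equation and the CE expansion are taken as given.

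\appendix
\section{Collision integrals}
\label{appA}

Let $G_a=e^{-aV^2}$. The generating function of the Sonine polynomials gives $e^\ell_{ir}=\mathsf T^\ell_{ir}(a)\,\Y_\ell G_a$, where
\begin{equation}
\mathsf T^\ell_{ir}(a)F(a)=\frac{\mathcal N^\ell_{ir}}{r!}\,\frac{\partial^r}{\partial\tau^r}\left[(1-\tau)^{-\ell-d/2}F\Big(a_i\frac{1+\tau}{1-\tau}\Big)\right]_{\tau=0}.
\end{equation}
It therefore suffices to evaluate each integral on Gaussians. For example,
\begin{equation}
\left(e^\ell_{ir},J_{ij}[e^\ell_{ir'},e^0_{jr''}]\right)=\mathsf T^\ell_{ir}(c)\,\mathsf T^\ell_{ir'}(a)\,\mathsf T^0_{jr''}(b)\left(\Y_\ell G_c,J_{ij}[\Y_\ell G_a,G_b]\right).
\end{equation}
All one-particle terms follow from $\Lambda(\Y_\ell G_a)=(d+\ell+2a\,\partial/\partial a)\Y_\ell G_a$, $\nabla_\V G_a=-2a\V G_a$, $|\Y_\ell|^2=y_\ell V^{2\ell}$, and $\int d\V\,V^{2t}G_a=S_d\Gamma(t+d/2)/(2a^{t+d/2})$.

The two-particle terms involve the weight $G_a(\V_1)G_b(\V_2)G_c(\V_1')$. Fix $\sh$, write $\beta=\beta_{ij}$, and let $x_0,x_1,x_2$ be the components of $\V_1',\V_1,\V_2$ along $\sh$. The transverse parts are $\mathbf t_1,\mathbf t_1,\mathbf t_2$, respectively. Since $x_1=x_0+\beta g$ and $x_2=x_1-g$, completing the square gives
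\begin{equation}
aV_1^2+bV_2^2+cV_1'^2=\Sigma\,\xi^2+\frac\Delta\Sigma g^2+(a+c)t_1^2+b\,t_2^2,\qquad x_h=\xi+u_hg\quad(h=0,1,2),
\end{equation}
where
\begin{equation}
\Sigma=a+b+c,\qquad \Delta=ab+ac\beta^2+bc(1-\beta)^2,\qquad u_0=\frac{b(1-\beta)-a\beta}\Sigma,\qquad u_1=u_0+\beta,\qquad u_2=u_1-1.
\end{equation}
The change $(x_1,x_2)\to(\xi,g)$ has unit Jacobian. Thus $\xi$ and the components of $\mathbf t_1$ and $\mathbf t_2$ are independent centered Gaussians, with variances $\vartheta_0=1/(2\Sigma)$, $\vartheta_1=1/[2(a+c)]$, and $\vartheta_2=1/(2b)$. The remaining integral is
\begin{equation}
Z_t\equiv\langle g^tG_c(\V_1')|G_a,G_b\rangle=\frac{S_d\,\pi^{d-1/2}\,\Gamma\left(\frac{t+1}2\right)}{2\,[b(a+c)]^{(d-1)/2}}\;\frac{\Sigma^{t/2}}{\Delta^{(t+1)/2}}.
\end{equation}

The loss terms are the gain terms at $\beta=0$, so let $\{F\}=F(\beta_{ij})-F(0)$. The polynomials to be averaged are $\V_1'\cdot\V_h$ for $\ell=1$ and $(\V_1'\cdot\V_h)^2-V_1'^2V_h^2/d$ for $\ell=2$, with $h=1,2$. Omitting the factor $\chi_{ij}\sigma_{ij}^{d-1}$, the results are
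\begin{align}
(G_c,J_{ij}[G_a,G_b])&=\{Z_1\},\\
(\Y_1G_c,J_{ij}[\Y_1G_a,G_b])&=\{[\vartheta_0+(d-1)\vartheta_1]Z_1+u_0u_1Z_3\},\label{v1}\\
(\Y_1G_c,J_{ij}[G_a,\Y_1G_b])&=\{\vartheta_0Z_1+u_0u_2Z_3\},\\
(\Y_2G_c,J_{ij}[\Y_2G_a,G_b])&=y_2\{\Xi_1+(d-1)\vartheta_1[2\vartheta_0+(d+1)\vartheta_1]Z_1+\vartheta_1(2du_0u_1-u_0^2-u_1^2)Z_3\},\\
(\Y_2G_c,J_{ij}[G_a,\Y_2G_b])&=y_2\{\Xi_2+(\vartheta_1\vartheta_2-\vartheta_0\vartheta_1-\vartheta_0\vartheta_2)Z_1-(\vartheta_2u_0^2+\vartheta_1u_2^2)Z_3\}.
\end{align}
Here
\begin{equation}
\Xi_h=3\vartheta_0^2Z_1+\vartheta_0(u_0^2+4u_0u_h+u_h^2)Z_3+u_0^2u_h^2Z_5
\end{equation}
is the contribution of $x_0^2x_h^2$. Similarly, with $f_i$ replaced by $G_a$ in Eq.\ (\ref{K}) and the factor $\chi_{ij}\sigma_{ij}^d$ omitted,
\begin{align}
(\Y_1G_c,\bm{\cK}_{ij}[G_b])&=-\{u_0Z_2\},\\
(G_c,\cK_{ij,\gamma}[\partial_\gamma G_b])&=2b\,\{u_2Z_2\},\\
(\Y_{2,\gamma\mu}G_c,\cK_{ij,\gamma}[\partial_\mu G_b])&=2b\,y_2\{[2\vartheta_0u_0+(\vartheta_0-\vartheta_1)u_2]Z_2+u_0^2u_2Z_4\}.\label{k2}
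\end{align}
The collisional fluxes require only $c=0$. In that case $W_{ij}=\xi+u_Wg$, and
\begin{gather}
\langle g|G_a,G_b\rangle=Z_1,\qquad \langle g^2W_{ij}|G_a,G_b\rangle=u_WZ_3,\qquad \langle g^2W_{ij}|G_a,\sh\cdot\V G_b\rangle=\vartheta_0Z_2+u_Wu_2Z_4,\\
u_W=\frac1{m_i+m_j}\left[\frac{m_ib-m_ja}{a+b}+\frac14(1-\alpha_{ij})(m_j-m_i)\right].
\end{gather}

As a check, take $c=0$ and normalized Maxwellians with $a=m_i/2T_i$ and $b=m_j/2T_j$. Equation (\ref{v1}) then gives the diffusion frequency
\[
\frac{2\pi^{(d-1)/2}}{d\,\Gamma(d/2)}\sum_{j\neq i}n_j\chi_{ij}\sigma_{ij}^{d-1}\beta_{ij}\left(\frac{2T_i}{m_i}+\frac{2T_j}{m_j}\right)^{1/2},
\]
and Eq.\ (\ref{k2}) becomes $\frac12y_2S_dn_in_j\beta_{ij}[4T_i/m_i-3\beta_{ij}(T_i/m_i+T_j/m_j)]$. Both agree with Ref.\ \cite{GHD}.

\section{Estimates for the collision operator}
\label{appB}

From here on, $k$ denotes the order of a moment and $c,C$ denote positive constants. In this Appendix the constants are uniform in $0\leq\alpha_{ij}\leq1$. Define
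\begin{equation}
\|X\|_k=\sum_i\int(1+V)^k|X_i|,\qquad \|X\|_{q,k}=\sum_{|\mathsf b|\leq q}\|\partial^{\mathsf b}X\|_k,\qquad |X|_t=\sum_{q+k\leq t}\|X\|_{q,k},
\end{equation}
where $|X_i|$ is the total variation if $X_i$ is a measure. The norms $|X|_t$ generate the topology of $\cS$. We also use the weak norm $\|X\|_*=\sum_i\sup|\int\varphi X_i|$, with the supremum over $|\varphi|\leq1$, $|\nabla_\V\varphi|\leq1$.

The gain and loss terms are bilinear and commute with translations, so they obey the Leibniz rule. Also, $|g|(1+V_1')^k\leq C(1+V_1)^{k+1}+C(1+V_2)^{k+1}$. Hence
\begin{equation}
\|J[X,Y]\|_{q,k}\leq C\|X\|_{q,k+1}\|Y\|_{q,k+1},\qquad |J[X,Y]|_t\leq C\sum_{t_1+t_2=t+1}|X|_{t_1}|Y|_{t_2}.\label{bil}
\end{equation}
The same bounds hold for $\cK$, regarded as a bilinear operator.

\subsection{Moments}

For $k\geq4$ let $\psi_i=(m_iV^2)^{k/2}$. We need the Povzner inequality (compare Refs.\ \cite{GPV,RT})
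\begin{align}
&\int d\sh\,\Theta(g)g\,[\psi_i(V_1')+\psi_j(V_2')-\psi_i(V_1)-\psi_j(V_2)]\nonumber\\
&\qquad\leq|\V_1-\V_2|\left[-c(V_1^k+V_2^k)+C(V_1^{k-1}V_2+V_1V_2^{k-1})\right].\label{pov}
\end{align}
By homogeneity it suffices to prove it for speeds with $V_1+V_2=1$. If one speed is zero, the left side is strictly negative: the energy does not increase, both particles move after almost every collision, and $k/2>1$. By continuity and compactness, it stays below a negative constant when one speed is less than some $\delta$. When both speeds exceed $\delta$, a large $C$ suffices.

For nonnegative $f$ let $M_k=\sum_i\int V^kf_i$. These moments are log-convex in $k$, so $M_2M_{k-1}\leq M_1M_k$. Symmetrizing Eq.\ (\ref{J}) in the two particles gives
\begin{equation}
\sum_i\int\psi_iJ[f,f]_i\leq-cM_{k+1}+CM_1M_k,\qquad \sum_i\int m_iVJ[f,f]_i\geq-CM_1^2.\label{mom}
\end{equation}
The first bound uses (\ref{pov}) and $V_1-V_2\leq|\V_1-\V_2|\leq V_1+V_2$. The second uses momentum conservation, which gives $m_iV_1'+m_jV_2'\geq m_iV_1+m_jV_2-2\min(m_iV_1,m_jV_2)$, together with $g\min(V_1,V_2)\leq2V_1V_2$.

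\subsection{Linearized operator}

Write $L=\nu-H$, where $\nu_i(\V_1)=\sum_j\chi_{ij}\sigma_{ij}^{d-1}\int d\V_2\int d\sh\,\Theta(g)gf_j$ is the collision frequency. For isotropic $f_j$, averaging over $\pm\V_2$ gives $\int|\V-\V_2|f_j\geq\int\max(V,V_2)f_j$. Therefore
\begin{equation}
\nu_i(\V)\geq c\,(V+M_1).\label{nu}
\end{equation}
Call a family of nonnegative isotropic $f$ {\em admissible} if it is weakly compact, the integrals $\int f_i$ are bounded away from zero, the moments of each order are bounded, and no member has an atom at $\V=0$. On such a family $M_1\geq c$. The members need not solve any equation.

\begin{lemma}\label{l1}
For each $\epsilon>0$, $\|HX\|_0\leq\epsilon\|X\|_2+C_\epsilon\|X\|_*$, uniformly on an admissible family.
\end{lemma}

{\em Proof.} Otherwise there are sequences $f^N\to f$ (weakly), $\alpha^N\to\alpha$, and $X^N$ with $\|X^N\|_2=1$, $\|X^N\|_*\to0$, and $\|H^NX^N\|_0\geq\epsilon$. The loss part of $H^NX^N$ tends to zero, because $\int|\V-\mathbf a|X_j^N(d\mathbf a)$ is $O(1+V)$ and tends to zero locally uniformly.

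Each gain part is the integral of a kernel $h(\mathbf a,\varrho,\beta)$ against $X^N(d\mathbf a)$ and the radial measure $f^N(d\varrho)$. The kernel is the image of the measure $\Theta(g)g\,d\sh\,d\mathbf e$ under the map $(\sh,\mathbf e)\mapsto\V_1'$. Here $\mathbf e$ is a unit vector, one incoming velocity is $\mathbf a$, and the other is $\varrho\mathbf e$. For $\varrho>0$ this map has rank $d$ almost everywhere on $g>0$, as follows.

(i) Let $\V_2=\varrho\mathbf e$. Varying $\sh$ moves the part of $\V_1'$ transverse to $\sh$ by $-\beta g\,\delta\sh$. Varying $\mathbf e$ moves $\V_1'$ along $\sh$, unless $\mathbf e=\pm\sh$.

(ii) Let $\V_1=\varrho\mathbf e$ and $\mathbf u=\V_1-\mathbf a$. Varying $\sh$ spans the hyperplane normal to $\mathbf u-2g\sh$. Varying $\mathbf e$ gives $\delta\V_1'\cdot(\mathbf u-2g\sh)=\varrho\,\delta\mathbf e\cdot[\mathbf u-(2-\beta)g\sh]$. The rank is thus $d$ unless the last bracket is parallel to $\mathbf e$. As $\sh$ varies, the bracket runs injectively over part of a sphere, so this happens for at most two $\sh$.

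Now remove a small neighborhood of the critical points and apply the implicit function theorem with a partition of unity. This shows that $h$ is an integrable function of $\V_1'$ and that it depends continuously, in $L^1$, on $(\mathbf a,\varrho,\beta)$. Its norm is at most $C(|\mathbf a|+\varrho)$. Large $|\mathbf a|$, large $\varrho$, and small $\varrho$ contribute arbitrarily little as $N\to\infty$, by the moment bounds and the absence of an atom. On the remaining compact set, $h$ is a uniform limit of finite sums of terms $\varphi(\mathbf a)\tilde h(\varrho,\beta)$ with $\varphi$ Lipschitz. Each such term gives a vanishing contribution. Hence $\|H^NX^N\|_0\to0$, a contradiction. $\square$

\begin{lemma}\label{l2}
Let $f$ range over an admissible family, let $\zeta\geq0$ be bounded, and let $k\geq4$. There is a weight $w_i=A+\psi_i$, with $A>0$, such that
\begin{equation}
\sum_i\int\left[w_i|(HX)_i|+\tfrac12\zeta|X_i|\,\V\cdot\nabla_\V w_i-w_i\nu_i|X_i|\right]\leq-c\|X\|_{k+1}+C\|X\|_*.\label{w}
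\end{equation}
\end{lemma}

{\em Proof.} Exchanging the two particles in the terms from $J[f,X]$ gives, for any $\varphi_i\geq0$,
\begin{equation}
\sum_i\int\varphi_i|(HX)_i|\leq\sum_{i,j}\chi_{ij}\sigma_{ij}^{d-1}\left\langle g\,[\varphi_i(\V_1')+\varphi_j(\V_2')+\varphi_j(\V_2)]\;\big|\;|X_i|,f_j\right\rangle\equiv\sum_i\int(H^\dagger\varphi)_i|X_i|.\label{adj}
\end{equation}
By (\ref{pov}), $H^\dagger\psi\leq\nu\psi-cV^{k+1}+C(1+V)^k$. Also $\V\cdot\nabla_\V w_i=k\psi_i$. So the part of the left side of (\ref{w}) due to $\psi$ is at most $-c\|X\|_{k+1}+C_0\|X\|_0$. The part due to $A$ is $A\|HX\|_0-A\|\nu X\|_0$. Choose $A$ with $A\min\nu\geq C_0$, and apply Lemma \ref{l1} with $\epsilon=c/(2A)$. $\square$

For $0\leq\theta\leq1$ let $\cL_\theta=\frac12\zeta\Lambda+\nu-\theta H$, so that $\cL_1=\cL$. For $X\in\cS$, multiply $(\cL_\theta+\omega)X$ by $w\,{\rm sgn}X$ and integrate. Since $\int w\,{\rm sgn}X\,\Lambda X=-\int|X|\,\V\cdot\nabla_\V w$, Lemma \ref{l2} gives
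\begin{equation}
\|X\|_{k+1}\leq C\left(\|(\cL_\theta+\omega)X\|_k+\|X\|_*\right),\qquad\omega\geq0.\label{e0}
\end{equation}
If the family is also bounded in $\cS$, then
\begin{equation}
\|X\|_{q,k+1}\leq C\left(\|(\cL_\theta+\omega)X\|_{q,k}+\|X\|_0\right),\qquad\omega\geq-\tfrac12\zeta.\label{eq}
\end{equation}
For $q=0$ this follows from (\ref{e0}) and $\|X\|_k\leq\epsilon\|X\|_{k+1}+C_\epsilon\|X\|_0$. For $|\mathsf b|=q\geq1$, note that $\partial^{\mathsf b}\Lambda=(\Lambda+q)\partial^{\mathsf b}$, and apply (\ref{e0}) to $\partial^{\mathsf b}X$ with the shift $\omega+q\zeta/2\geq0$. The other Leibniz terms and $\|\partial^{\mathsf b}X\|_*$ are bounded by $C\|X\|_{q-1,k+1}$, so induction on $q$ gives (\ref{eq}).

\section{The homogeneous cooling state}
\label{appC}

\subsection{Existence}

Let $P[f]=\sum_i\int m_iVf_i$ and $\Psi_k[f]=\sum_i\int\psi_if_i$. Consider the nonnegative isotropic measures with $\int f_i=n_i$, $P=1$, and $\Psi_k\leq\overline\Psi_k$ for $k=4,\ldots,k_0$. For large $\overline\Psi_k$ they form a nonempty, convex, weakly compact set, on which $c\leq M_1\leq C$.

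Let $J^\epsilon$ be $J$ with the collision rate multiplied by $\min(1,\epsilon^{-1/2}/|\V_1-\V_2|)$. For small $\epsilon$, $\tilde f=f+\epsilon J^\epsilon[f,f]$ is nonnegative and has the same densities as $f$. Divide all velocities in $\tilde f$ by $P[\tilde f]$ and call the result $\mathcal Mf$. The map $\mathcal M$ is weakly continuous, and $P[\mathcal Mf]=1$.

The derivation of (\ref{mom}) gives $P[\tilde f]\geq1-C\epsilon$. For $A\leq\epsilon^{-1/2}$ we have $\min(V,\epsilon^{-1/2})V^k\geq AV^k-A^{k+1}$, so the same derivation also gives
\begin{equation}
\Psi_k[\mathcal Mf]\leq(1+C\epsilon)\left\{[1+\epsilon(C-cA)]\Psi_k[f]+\epsilon CA^{k+1}\right\}.
\end{equation}
Choose $A$ large for each $k$. For small $\epsilon$ the right side is then at most $(1-\epsilon)\Psi_k[f]+\epsilon\overline\Psi_k$, with $\overline\Psi_k$ independent of $\epsilon$ and $k_0$. Thus $\mathcal M$ maps the set into itself, and it has a fixed point by the Schauder-Tychonoff theorem.

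At the fixed point write $P[\tilde f]=1-\epsilon\zeta_\epsilon/2$, where $|\zeta_\epsilon|\leq CM_2$ is bounded. For smooth $\varphi$ of compact support,
\begin{equation}
\frac1\epsilon\int\left[\varphi\left((1-\tfrac12\epsilon\zeta_\epsilon)\V\right)-\varphi(\V)\right]f_i=\int\varphi\,J^\epsilon[f,f]_i.
\end{equation}
Let $k_0\to\infty$ and $\epsilon\to0$ along a convergent subsequence. The limit solves $\frac12\zeta\Lambda f=J[f,f]$, has all moments finite, and has $P=1$. A rescaling of the velocities gives it the temperature $T$.

\subsection{Smoothness}

Let $f$ be any solution of Eq.\ (\ref{HCS}), and test the equation with $\varphi(\V/\epsilon)$, where $\varphi(0)=1$. As $\epsilon\to0$ the drift term vanishes by dominated convergence. The gain term also vanishes, because $\V_1'=0$ for at most one $\sh$ with $g>0$. Hence $\nu_i(0)f_i(\{0\})=0$, and by (\ref{nu}) $f$ has no atom at the origin. This argument applies to elastic collisions as well.

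The energy moment of Eq.\ (\ref{HCS}) is
\begin{equation}
\zeta=\frac1{2dnT}\sum_{i,j}\frac{m_im_j}{m_i+m_j}\chi_{ij}\sigma_{ij}^{d-1}(1-\alpha_{ij}^2)\langle g^3|f_i,f_j\rangle,\label{z}
\end{equation}
so $\zeta>0$. Then $\Lambda f$ is a finite measure. Since $f$ is isotropic, it is absolutely continuous away from the origin, and so $f\in L^1$.

Assume that the derivatives of $f$ up to order $q$ are integrable functions with all moments finite. For $|\mathsf b|=q$, a unit vector $\mathbf e$, and $0<y<1$, let $X(\V,y)=\partial^{\mathsf b}f(\V+y\mathbf e)-\partial^{\mathsf b}f(\V)$. Translation invariance of $J$ gives
\begin{equation}
\tfrac12\zeta\left(\Lambda+q+y\,\partial/\partial y\right)X+LX=S.\label{dq}
\end{equation}
For $q=0$, $S=J[X,X]$, so $\|S\|_k=o(1)\|X\|_{k+1}$ as $y\to0$. For $q\geq1$, each term of $S$ contains the difference of a derivative of order less than $q$, so $\|S\|_k\leq Cy$. In both cases $\|X\|_*\leq Cy$.

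By Eq.\ (\ref{dq}), $X$ is absolutely continuous along almost every ray in $(\V,y)$ space, so the equation may be multiplied by $w\,{\rm sgn}X$. For small $y$, Lemma \ref{l2} then gives
\begin{equation}
\tfrac12\zeta\,y\,E'(y)+cE(y)\leq Cy,\qquad E(y)=\sum_i\int w_i|X_i|.
\end{equation}
Since $E(0^+)=0$, it follows that $E(y)\leq2Cy/\zeta$. The derivatives of order $q+1$ are therefore measures with all moments finite.

These measures are functions away from the origin, because $f$ is isotropic and $\Lambda f$ has $q$ integrable derivatives by (\ref{bil}). They have no atom at the origin, because the gradient of a function of bounded variation has no atoms when $d\geq2$ \cite{AFP}. By induction $f\in\cS$, which proves Theorem \ref{t1}.

\subsection{Compactness}

A sequence of functions is called {\em negligible} if all its relevant norms are $O(N^{-\infty})$. Let $f_\pm$ denote the positive and negative parts of $f$.

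\begin{lemma}\label{l3}
Let $f^N\in\cS$ be isotropic, let $\zeta^N\geq0$, and allow the $\alpha_{ij}$ to depend on $N$. Assume one of the following.

(i) Each $(f^N,\zeta^N)$ is an HCS.

(ii) The numbers $\zeta^N$ and $|f^N|_t$ grow at most polynomially in $N$, the errors in Eq.\ (\ref{HCS}) are negligible in every norm $|\cdot|_t$, and $\|f^N_-\|_k=O(N^{-\infty})$ for every $k$.

Then the sequence is relatively compact in $\cS\times\mathbb R$.
\end{lemma}

{\em Proof.} In case (i), test Eq.\ (\ref{HCS}) with $m_iV$ and with $\psi_i$. By (\ref{mom}),
\begin{equation}
\zeta^N\leq CM_1,\qquad M_{k+1}\leq CM_1M_k\quad(k\geq4).
\end{equation}
The ratio $M_{k+1}/M_k$ increases with $k$, and $M_1^2\leq M_0M_2\leq C$. Hence $\zeta^N$ and all moments are bounded.

In case (ii) the tested equations hold for $f^N_+$ up to negligible errors. These can be absorbed, because $M_1\geq M_2^2/M_3$ is larger than a fixed power of $1/N$. The same bounds follow.

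Pass to a subsequence along which the $\alpha_{ij}$ and $\zeta^N$ converge and $f^N_+$ converges weakly. The limit solves Eq.\ (\ref{HCS}), so it has no atom at the origin. The $f_+^N$ and their limit thus form an admissible family. Inequality (\ref{e0}) holds for the operator built on $f^N_+$, and by (\ref{bil}) also for the one built on $f^N$ when $N$ is large.

For $|\mathsf b|=q\geq1$, differentiation of Eq.\ (\ref{HCS}) expresses $(\cL+q\zeta^N/2)\partial^{\mathsf b}f^N$ through derivatives of lower order and a negligible error. Induction with (\ref{e0}) bounds the subsequence in $\cS$. Bounded sets of $\cS$ are relatively compact. $\square$

\section{Proof of convergence}
\label{appD}

\subsection{Exact equations}

Fix an HCS, a rank $\ell$, and integers $q\geq1$, $k\geq4$. Let $\mathfrak X$ and $\mathfrak Y$ be the completions of the Schwartz functions of rank $\ell$ in the norms $\|X\|_{q,k+1}+\|\Lambda X\|_{q,k}$ and $\|X\|_{q,k}$, respectively. Let $\cT$ map $x=(X,z)$ to the left side of Eq.\ (\ref{gen}) together with the constrained moments. The absolute values of $z$ and of these moments are included in the two norms.

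\begin{lemma}\label{l4}
If the HCS is regular, then $\|x\|_{\mathfrak X}\leq C\|\cT x\|_{\mathfrak Y}$ for each CE equation, and each equation has a unique solution in $\cS$.
\end{lemma}

{\em Proof.} Since $\zeta>0$, inequality (\ref{eq}) gives $\|X\|_{\mathfrak X}\leq C(\|(\cL_\theta+\omega)X\|_{\mathfrak Y}+\|X\|_0)$. The embedding of $\mathfrak X$ in $L^1$ is compact, so $\cL_\theta+\omega$ has closed range and a finite-dimensional kernel. The index of such operators is constant along continuous paths \cite{Kato}.

At $\theta=\omega=0$ the operator is injective, as is seen on multiplying by ${\rm sgn}X$ and integrating. Its range is dense. Indeed, for smooth $S$ of compact support,
\begin{equation}
X(\V)=\int_0^\infty d\tau\,\exp\Big[-\tfrac12d\zeta\tau-\int_0^\tau d\tau'\,\nu(e^{-\zeta\tau'/2}\V)\Big]S(e^{-\zeta\tau/2}\V)
\end{equation}
solves $\cL_0X=S$, and by (\ref{nu}) it decays exponentially together with its derivatives. So $\cL+\omega$ has index zero, and $\cT$ has index $-s$, $-1$, and $0$ for $\ell=0$, $1$, and $2$, respectively.

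When $q$ and $k$ increase, the kernel of $\cT$ can only shrink. The annihilator of its range can only grow, because $\cS$ is dense. The index is unchanged, so the kernel is unchanged and lies in $\cS$. By regularity it is trivial, which gives the inequality.

The range of $\cT$ therefore has codimension $s$, $1$, or $0$. For $\ell=0$ and $\ell=1$ it is exactly the subspace defined by the conservation laws
\begin{equation}
\int S_i=\omega\int X_i\quad(\ell=0),\qquad\qquad\sum_i m_i(\V,\mathbf S_i)=(\omega-\tfrac12\zeta)\sum_im_i(\V,\mathbf X_i)\quad(\ell=1).
\end{equation}
The data of Eqs.\ (\ref{fk}), (\ref{D}), and (\ref{E}) satisfy these conditions by direct integration. For Eqs.\ (\ref{A}) and (\ref{B}), where $k$ is again a species label, use $m_i(\V,\bm{\cK}_{ij}[Y])=\Omega_{ij}\langle g^2|f_i,Y\rangle$, Eq.\ (\ref{p}), and $I_{ijk}=-I_{jik}$. The momenta of the two sources are then
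\[
-dnT+dp-d(p-nT)=0,\qquad -dn_kT+dp^k-d(p^k-n_kT)=0.
\]
Hence each equation has a unique solution in every space $\mathfrak X$. By uniqueness these solutions coincide, so they lie in $\cS$. $\square$

\subsection{Truncation}

The $e^\ell_{ir}$ are eigenfunctions of the oscillator $-\nabla_\V^2+4a_i^2V^2$, with eigenvalues $2a_i(4r+2\ell+d)$. Consequently \cite{Shubin}, $[X]_t^2=\sum_{i,r}(1+r)^t(e^\ell_{ir},X_i)^2$ is equivalent to the sum of the squared $L^2$ norms of $(1+V)^k\partial^{\mathsf b}X$ over $k+|\mathsf b|\leq t$. The Cauchy-Schwarz and Sobolev inequalities give $|X|_t\leq C[X]_{t+d}$ and $[X]_t\leq C|X|_{t+d}$. Therefore, for all $t$ and $t'$,
\begin{equation}
|\Pi_NX|_t\leq CN^{(t+d)/2}[X]_0,\qquad |X-\Pi_NX|_t\leq CN^{-t'/2}|X|_{t+t'+2d}.\label{tr}
\end{equation}
Let $X$ and $Y$ have order $N$. Combining (\ref{tr}) with (\ref{bil}) and $M=N^2$ gives
\begin{equation}
|(1-\Pi_M)J[X,Y]|_t\leq CN^{-t'}N^{(t+t'+4d+1)/2}[X]_0[Y]_0=O(N^{-\infty})[X]_0[Y]_0,\label{tail}
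\end{equation}
because $t'$ is arbitrary. Also $(1-\Pi_M)\Lambda X=0$, since $\Lambda$ raises the order by one.

\subsection{Proof of Theorem \ref{t2}}

(a) By Theorem \ref{t1} there is an HCS $(f,\zeta)$ in $\cS$. For large $N$, the pair $(\Pi_Nf,\zeta)$ lies in the box, and it has $\mathcal R_N=O(N^{-\infty})$ by (\ref{bil}) and (\ref{tr}). The same bound therefore holds at a minimizer.

By (\ref{tr}), each $|f^N|_t$ grows at most polynomially, and the projected residual is negligible in every norm. By (\ref{tail}), so is the full residual. Finally, for any $R\geq1$,
\begin{equation}
\|f^N_-\|_k\leq CR^{k+d/2}\mathcal R_N^{1/2}+R^{-1}\|f^N\|_{k+1}.
\end{equation}
Taking $R$ to be an arbitrary power of $N$ shows that $\|f^N_-\|_k=O(N^{-\infty})$. Lemma \ref{l3} applies, and every limit point is an HCS.

(b) Let $x=(f^N-f,\zeta^N-\zeta)$. Equation (\ref{HCS}) is quadratic, and its linearization is the operator $\cT$ of Eq.\ (\ref{fk}). Thus $\cT x$ equals $J[X,X]-\frac12z\Lambda X$ plus a negligible error. Lemma \ref{l4} and (\ref{bil}) give
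\begin{equation}
\|x\|_{\mathfrak X}\leq C\|x\|_{\mathfrak X}^2+O(N^{-\infty}).
\end{equation}
Since $x\to0$, it follows that $\|x\|_{\mathfrak X}=O(N^{-\infty})$ for all $q$ and $k$.

Now take the linear equations in the order in which they appear. Let $\cT^N$ be $\cT$ built on $(f^N,\zeta^N)$ and followed by $\Pi_M$; its matrix is $\mathsf A$. Let $x$ have order $N$, and let $|x|$ be the Euclidean norm of its coefficients. The result just proved, with (\ref{tr}) and (\ref{tail}), gives $\|(\cT-\cT^N)x\|_{\mathfrak Y}=O(N^{-\infty})|x|$. For $q=k=\max(d,4)$, Lemma \ref{l4} and (\ref{tr}) then yield
\begin{equation}
|x|\leq C\|x\|_{\mathfrak X}\leq C\|\cT x\|_{\mathfrak Y}\leq CN^{q+k+d}|\mathsf Ax|+O(N^{-\infty})|x|.\label{stab}
\end{equation}
So for large $N$ the smallest singular value of $\mathsf A$ is at least $cN^{-q-k-d}$, and $\mathsf A^{\sf T}\mathsf A$ is invertible.

The approximate source differs negligibly from the exact one, by the preceding steps. The exact solution lies in $\cS$, so its truncation at order $N$ leaves a negligible residual in $\mathsf Ax=\mathsf s$. The least-squares residual is no larger. Applying (\ref{stab}) to the difference of these two vectors shows that it is $O(N^{-\infty})$, and (\ref{tr}) extends this to every norm. All the listed coefficients are continuous linear or bilinear forms in the solutions, so they have the same accuracy. $\square$

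\subsection{Proof of Theorem \ref{t3}}

Suppose that the theorem fails along a sequence on which all $\alpha_{ij}\to1$. By Lemma \ref{l3} and Eq.\ (\ref{z}), any limit point of the corresponding cooling states is a nonnegative Schwartz solution of the elastic equation $J[f,f]=0$. By the $H$ theorem \cite{CC}, it is the set of Maxwellians $f_{i,M}$ at the common temperature $T$.

If regularity fails, Eq.\ (\ref{gen}) has a nonzero solution $(X,z)$ with $S=0$, zero constraint values, and $-\zeta/2\leq\omega\leq\zeta$. If uniqueness fails, the difference of two cooling states is such a solution, with $\omega=0$ and with $(f,\zeta)$ replaced by their average. In either case $X\neq0$, and we normalize it by $\|X\|_0=1$.

The energy moment gives $|z|\leq C\max(1-\alpha_{ij}^2)\|X\|_3$. Inequality (\ref{eq}) then bounds the sequence in $\cS$. A subsequence converges to some $X\in\cS$ that has $\|X\|_0=1$, carries no particle number, momentum, or energy, and solves the elastic equation $\nu X=HX$ about $f_M$.

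We next show that $X$ has Gaussian decay. Let $\varphi_i=\exp(\gamma m_iV^2/2T)$ with $0<\gamma<1$. By energy conservation, $\varphi_i(V_1')/\varphi_i(V_1)$ and $\varphi_j(V_2')/\varphi_i(V_1)$ are at most $\varphi_j(V_2)$. Both ratios tend to zero as $V_1\to\infty$, for almost every $\sh$. Dominated convergence gives $H^\dagger\varphi=o(\nu\varphi)$. Together with (\ref{pov}), this shows that there are $\theta<1$ and $V_0$ such that
\[
H^\dagger\varphi\leq\theta\nu\varphi,\qquad H^\dagger\psi\leq\theta\nu\psi\qquad(V\geq V_0).
\]
Since $H^\dagger$ preserves order, $\min(\varphi,R\psi)$ obeys the same inequality for every $R$. For $V<V_0$ its image under $H^\dagger$ is bounded uniformly in $R$. Equation (\ref{adj}) now gives
\begin{equation}
(1-\theta)\sum_i\int_{V\geq V_0}\nu_i\min(\varphi_i,R\psi_i)|X_i|\leq C.
\end{equation}
Letting $R\to\infty$ shows that $\int\varphi_i|X_i|<\infty$ for every $\gamma<1$. All derivatives of $X$ are bounded, so interpolation on unit balls gives $|X_i|\leq C_\gamma/\varphi_i$ for every $\gamma<1$.

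It is therefore legitimate to multiply $(LX)_i=0$ by $h_i=X_i/f_{i,M}$, integrate, and sum over $i$. The result is
\begin{equation}
\sum_{i,j}\chi_{ij}\sigma_{ij}^{d-1}\left\langle g\,[h_i(\V_1')+h_j(\V_2')-h_i(\V_1)-h_j(\V_2)]^2\,\big|\,f_{i,M},f_{j,M}\right\rangle=0.
\end{equation}
Hence $h$ is a collisional invariant, that is, a combination of the species numbers, $m_i\V$, and $m_iV^2$ \cite{CC}. Since $X$ carries none of these, $\sum_i\int h_iX_i=0$. Thus $X=0$, which contradicts $\|X\|_0=1$. Uniqueness and Theorem \ref{t2}(a) give convergence of the whole sequence. $\square$

\end{document}
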